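\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\allowdisplaybreaks

\begin{document}

\title{St\"ackel lifts, Liouville tori and Gevrey regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the momentum dependence of a St\"ackel matrix can be removed by a canonical transformation defined around a Liouville torus. The answer is given by sharp thresholds in the scale of Gevrey classes $G^s$. For $n\geq3$ degrees of freedom and $s>n-1$, we prove that every analytic integrable system is $G^s$-equivalent to an Arnold--Kozlov--Neishtadt system. Up to a constant factor, one momentum-independent matrix serves for all systems. The statement fails for $s\leq n-1$.

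For St\"ackel matrices with rational rows, the threshold is $s=2$ in every dimension $n\geq3$. In particular, we exhibit a polynomial St\"ackel lift which is equivalent to a smooth Arnold--Kozlov--Neishtadt system, but to no analytic one.

Finally, for $s<n-1$, almost every analytic integrable Hamiltonian belongs to no St\"ackel system of class $G^s$, even a momentum-dependent one.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Jacobi and St\"ackel, separation of variables has been a main tool both for solving integrable systems and for constructing them \cite{Sk}. The most studied separation equations are affine in the Hamiltonians:
\begin{equation}\label{eq:sep}
\sum_{j=1}^n S_{ij}(q^i,p_i)\,H_j=f_i(q^i,p_i),\qquad i=1,\dots,n .
\end{equation}
If $S$ does not depend on the momenta, they define the systems of Arnold, Kozlov and Neishtadt (AKN) \cite{AKN}. Momentum-dependent matrices have been studied in \cite{FP,BS}, among other works.

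In \cite{KT1}, Kub\r{u} and Tempesta introduced the St\"ackel lift, which enlarges a given St\"ackel matrix by a row and a momentum-dependent column. They showed that the associated Haantjes operators do not project onto the configuration space. Tsiganov \cite{Ts} objected that the construction is an instance of Jacobi's method. In their reply \cite{KT2}, the authors pointed to the momentum dependence as the feature which takes the lifts beyond the classical and the AKN settings.

This distinction refers to the coordinates in which the lift is built. It leaves open whether the same Hamiltonians form an AKN system in \emph{other} canonical coordinates. Near a regular point they always do, because the $H_j$ can be taken as new momenta. The question becomes meaningful around a Liouville torus, where the action variables provide symplectic invariants.

The aim of this article is to answer it. For $n\geq3$ and $s\geq1$ we obtain the following picture.
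\begin{enumerate}
\item[(A)] All analytic integrable systems with $n$ degrees of freedom are $G^s$-equivalent, near each Liouville torus, to AKN systems if and only if $s>n-1$ (Theorems \ref{th:univ} and \ref{th:neg}).
\item[(B)] All analytic systems \eqref{eq:sep} with rational rows are $G^s$-equivalent, near each Liouville torus, to AKN systems if and only if $s>2$. The counterexample for $s\le2$ is a St\"ackel lift, and it persists for almost every value of the parameter in any analytic deformation (Theorems \ref{th:rat} and \ref{th:neg}).
\item[(C)] The exponent $n-1$ cannot be lowered by admitting momentum-dependent matrices, even if only $H_1$ is prescribed (Theorem \ref{th:gen}).
\end{enumerate}
Thus, momentum-dependent lifts do give new systems in the analytic category, in an invariant sense that is stronger than the one of \cite{KT1,KT2}. In the smooth category, on the contrary, the AKN class already contains every analytic integrable system near its tori, whether or not it was known to be separable.

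The closest earlier results are the following. Falqui and Pedroni \cite{FP} characterized St\"ackel separability in a \emph{given} system of Darboux--Nijenhuis coordinates. Tempesta and Tondo \cite{TT} constructed Haantjes structures from action-angle variables; the corresponding separation equations are in general nonlinear in the Hamiltonians. Action variables were used by Fernandes \cite{Fe} and by Boualem and Brouzet \cite{BB} to obstruct bi-Hamiltonian structures near a torus.

Our starting point is that the actions of an AKN system are superpositions of ridge functions \cite{Pi} whose directions run along a curve, namely a row of $S$. Which functions can be represented in this way depends on how small a polynomial can be on that curve. This is a question of pluripotential theory. Diederich and Forn\ae ss \cite{DF} found a smooth curve which is not pluripolar. By results of Coman, Levenberg and Poletsky \cite{CLP} and of Eroshkin \cite{Er}, curves of class $G^s$ in $\mathbb C^m$ are pluripolar when $s<m$. We need the range $s\geq m$ as an auxiliary tool, and we prove what we use.

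The article is organized as follows. Section \ref{sec:2} fixes the setting, and Section \ref{sec:3} contains the polynomial inequalities. The AKN coordinates are constructed in Section \ref{sec:4}. The obstruction to their existence is derived in Section \ref{sec:5}, and generic Hamiltonians are treated in Section \ref{sec:6}. Open problems are collected in Section \ref{sec:7}.

\section{Preliminaries on the generalized St\"ackel geometry}\label{sec:2}

\subsection{Gevrey classes}
A smooth function is of class $G^s$, $s\geq1$, if locally $|\partial^\alpha F|\le C^{|\alpha|+1}\alpha!^s$. The class $G^1$ consists of the analytic functions. Each class is stable under products, composition, integration and the implicit function theorem \cite{Ko}. For $s>1$ it contains cut-off functions.

Let $\T=\R/2\pi\Z$, and denote by $\langle F\rangle$ the mean of $F$ over $\T$. A function on $\T$ is of class $G^s$ if and only if, for some $c>0$,
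\[
\|F\|_{s,c}:=\sum_{\nu\in\Z}|\hat F(\nu)|\,e^{c|\nu|^{1/s}}<\infty .
\]
This norm is submultiplicative. For $s>1$ the Gelfand spectrum of the corresponding Banach algebra is $\T$, since $\|e^{\pm i\nu\theta}\|_{s,c}^{1/\nu}\to1$. Hence
\begin{equation}\label{eq:spec}
\lim_{\rho\to\infty}\|F^\rho\|_{s,c}^{1/\rho}=\max_\T|F| \qquad (s>1).
\end{equation}
Throughout, $C$ denotes positive constants which do not depend on the degree $k$, and which may change from line to line.

\subsection{St\"ackel systems and their equivalence}
An integrable system is an $n$-tuple $H=(H_1,\dots,H_n)$ of functions in involution on a symplectic $2n$-manifold. A \emph{Liouville torus} is a compact component $\Lambda$ of a level set $H=h^0$ along which the $dH_j$ are independent.

\begin{definition}
Let $\Sigma_1,\dots,\Sigma_n$ be open subsets of $T^*\R$ or $T^*\T$. Let $S_i:\Sigma_i\to\R^n$ and $f_i:\Sigma_i\to\R$ be smooth, and let $S$ be the matrix with rows $S_i$. The functions $H=S^{-1}f$, on the part of $\prod_i\Sigma_i$ where $\det S\ne0$, form a \emph{generalized St\"ackel system}. It is of class $G^s$ if $S$ and $f$ are. It is an \emph{AKN system} if each $S_i$ depends on $q^i$ only.
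\end{definition}

The St\"ackel lifts of \cite{KT1} are the generalized St\"ackel systems in which only the last column of $S$ depends on the momenta, and the last row vanishes off the diagonal.

\begin{definition}
Two systems $H$, $H'$ with Liouville tori $\Lambda$, $\Lambda'$ are \emph{equivalent} if there is a $C^1$ symplectomorphism $\Psi$ between neighbourhoods of these tori with $\Psi(\Lambda)=\Lambda'$ and $H=H'\circ\Psi$. They are \emph{$G^s$-equivalent} if, in addition, $H$, $H'$ and $\Psi$ are of class $G^s$.
\end{definition}

The Hamiltonians are not recombined here. This is necessary, since replacing them by the actions would make every system an AKN system. Invertible affine changes of $H$ preserve the class of AKN systems, so we may assume $h^0=0$ when convenient.

\subsection{Action variables}
By the Liouville--Arnold theorem, a neighbourhood of $\Lambda$ has action-angle coordinates $(\varphi,I)$ with $I=I(H)$, and these are analytic if the system is. The maps $I(h)$ of equivalent systems agree up to $GL(n,\Z)$ and additive constants. We normalize $I(h^0)=0$.

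For a generalized St\"ackel system, the level set $H=h$ is given by the equations $f_i=S_i\cdot h$. A Liouville torus is therefore a product of circles $\Gamma_i\subset\Sigma_i$, along which $f_i-S_i\cdot h^0$ vanishes simply. The action $2\pi I_i(h)$ is the area swept out by the $i$-th circle. If $A_i$ is a thin compact collar of $\Gamma_i$ and $\Theta$ is the Heaviside function, then for $h$ near $h^0$
\begin{equation}\label{eq:area}
2\pi I_i(h)=\int_{A_i}\Theta\big(S_i\cdot h-f_i\big)\,dq^i\,dp_i+\text{const},
\end{equation}
up to sign. This formula covers both rotations and librations.

We also need a normal form. Let $h^0=0$. Near $\Gamma_i$, take action-angle coordinates $(\theta,t)$ for the function $f_i$, with $t=0$ on $\Gamma_i$, and divide the $i$-th equation by the nonvanishing function $f_i/t$. These operations preserve the class $G^s$. The equation becomes $t=S_i(\theta,t)\cdot h$, and $I_i(h)$ is the mean of its solution $t(\theta,h)$. By the Lagrange inversion formula, the homogeneous Taylor part of degree $k$ of $I_i$ is
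\begin{equation}\label{eq:lagr}
I_{i,k}(h)=\frac1k\Big\langle [t^{k-1}]\big(S_i(\theta,t)\cdot h\big)^k\Big\rangle ,
\end{equation}
where $[t^{k-1}]$ extracts a Taylor coefficient at $t=0$.

\section{Polynomial inequalities on Gevrey curves}\label{sec:3}

For a polynomial $P$ in $m$ variables, let $\|P\|_1$ and $\|P\|_2$ be the $\ell^1$ and $\ell^2$ norms of its coefficients. For a closed curve $\gamma$, put $\|P\|_\gamma=\max_\T|P\circ\gamma|$. The Mahler measure $\M(P)$ is the geometric mean of $|P|$ on the unit torus of $\mathbb C^m$. It is multiplicative, and \cite{Ma}
\begin{equation}\label{eq:mahler}
\M(P)\le\|P\|_2\le\|P\|_1\le 2^{\deg_1P+\dots+\deg_mP}\,\M(P).
\end{equation}

We shall use the following consequence twice. Suppose that $P_0$ has degree $\delta\geq1$ and that $\|P_0\|_\gamma\le e^{-L\delta}\M(P_0)$, with $L>0$. Let $k\ge2\delta$ and $\rho=\lfloor k/2\delta\rfloor$, so that $k/4\le\rho\delta\le k/2$. If $Q$ has degree at most $k$ in each variable, then
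\begin{equation}\label{eq:ampl}
\|P_0^\rho Q\|_\gamma\le e^{-Lk/4}\,\M(P_0)^\rho\,C^k\M(Q)\le C^ke^{-Lk/4}\,\|P_0^\rho Q\|_2 ,
\end{equation}
where $C$ depends only on $m$ and on a bound for $|\gamma|$.

\subsection{Curves which control all polynomials}
The inequality in the next lemma is the classical polynomial form of non-pluripolarity.

\begin{lemma}\label{lem:A}
Let $m\geq2$ and $s>m$. There are $\gamma\in G^s(\T,\R^m)$ and $C$ such that
\begin{equation}\label{eq:remez}
\|P\|_1\le C^{\deg P}\|P\|_\gamma\qquad\text{for every polynomial }P .
\end{equation}
\end{lemma}

\begin{proof}
Put $r=m-1$. Let $\mathcal K$ be the set of real curves $\gamma=(\gamma_0,\dots,\gamma_r)$ with $\|\gamma_l\|_{s,1}\le1$ for all $l$. It is compact in the uniform topology. We shall show that it contains a suitable curve, by estimating a determinant in two ways.

\emph{Step 1: compression of monomials.} For a finite set $E\subset\N\times\N^r$, let $\Omega_E$ be the exterior product of the monomials $z^ay^\beta$, $(a,\beta)\in E$. Fix $N\ge1$ and $l\in\{1,\dots,r\}$, and let $T(t)$ be the substitution $y_l\mapsto y_l+tz^N$. Call a \emph{line} a maximal set of exponents on which $a+N\beta_l$ and all $\beta_{l'}$, $l'\neq l$, are constant. On each line which contains exactly $\nu$ points of $E$, replace them by the points with $\beta_l=0,\dots,\nu-1$. Let $E'$ be the resulting set, and let $\eta=\sum_E\beta_l-\sum_{E'}\beta_l$. We claim that
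\begin{equation}\label{eq:compr}
[t^\eta]\,T(t)\,\Omega_E=\kappa\,\Omega_{E'},\qquad \kappa\in\Z\setminus\{0\}.
\end{equation}
Indeed, $T(t)$ preserves the span of each line. On a line, it sends the monomial with $\beta_l=x$ to the sum over $i$ of $\binom xi t^{x-i}$ times the monomial with $\beta_l=i$. In the product of the monomials with $\beta_l=x_1,\dots,x_\nu$, the highest power of $t$ comes only from $i=0,\dots,\nu-1$. Its coefficient is the integer $\det\big[\binom{x_u}{i}\big]$, a nonzero multiple of a Vandermonde determinant.

\emph{Step 2: iteration.} Since $s>m$, there is an even integer $b$ with
\begin{equation}\label{eq:b}
(1+b)^{m/s}<b .
\end{equation}
Let $k=b^J$, $D=k^m$ and $E_0=\{0,\dots,k-1\}^m$. For $j=(i-1)r+l$, with $1\le i\le J$ and $1\le l\le r$, let $E_j$ be the compression of $E_{j-1}$ in the variable $y_l$ with
\[
N_j=b^i(1+b)^{j-1}\le(1+b)^{im}.
\]
Suppose that $a<k(1+b)^{j-1}=N_jkb^{-i}$ and $\beta_l<kb^{1-i}$ on $E_{j-1}$. Then a line contains at most $kb^{-i}$ points of $E_{j-1}$. Hence on $E_j$
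\[
\beta_l<kb^{-i},\qquad a<k(1+b)^{j-1}+N_jkb^{1-i}=k(1+b)^j ,
\]
while the other $\beta_{l'}$ are unchanged. By induction these bounds hold for all $j$. The exponent in \eqref{eq:compr} satisfies $\eta_j\le Dkb^{1-i}$. On the last set $E_{rJ}$ we have $\beta=0$, so we may regard it as a set of $D$ integers.

\emph{Step 3: a large determinant.} For a real or complex curve $\gamma$, define
\[
\Delta(\gamma)=\det\big[\widehat{\gamma^\alpha}(\nu)\big]_{\alpha\in E_0,\ \nu\in E_{rJ}} .
\]
With $z=e^{i\theta}$, consider the complex curves
\[
\gamma_0=e^{-1}z,\qquad \gamma_l=\sum_{j\equiv l\ (\mathrm{mod}\ r)}t_jz^{N_j},\qquad |t_j|\le\varepsilon_j:=2^{-j}\exp(-N_j^{1/s}),
\]
where $1\le j\le rJ$. Their components have norm $\|\cdot\|_{s,1}$ at most $1$. They are obtained by applying all the substitutions of Step 2, setting $y=0$, and rescaling the first component. By \eqref{eq:compr}, the coefficient of $\prod_j t_j^{\eta_j}$ in $\Delta$ has modulus at least $e^{-kD}$. By \eqref{eq:b},
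\[
\sum_j\eta_j\log\frac1{\varepsilon_j}\le kD\sum_{i\geq1}r\,b^{1-i}\big(ri+(1+b)^{im/s}\big)\le CkD .
\]
Cauchy's inequality now gives a curve $\gamma'+i\gamma''$, with $\gamma',\gamma''\in\mathcal K$, at which $|\Delta|\ge e^{-CkD}$.

The function $\Delta$ is a homogeneous polynomial in $\gamma$ of degree at most $mkD$. For $x\in[-1,1]$, the curve $(\gamma'+x\gamma'')/2$ lies in $\mathcal K$. Recall Bernstein's inequality $|\psi(i)|\le(1+\sqrt2)^{\deg\psi}\max_{[-1,1]}|\psi|$ for polynomials $\psi$ in one variable. Applying it to $\psi(x)=\Delta((\gamma'+x\gamma'')/2)$, we obtain
\begin{equation}\label{eq:lower}
\max_{\mathcal K}|\Delta|\ge e^{-C_1kD},
\end{equation}
with $C_1$ independent of $J$.

\emph{Step 4: conclusion.} Suppose that no curve in $\mathcal K$ satisfies \eqref{eq:remez}, and fix $L>0$. By \eqref{eq:mahler}, every $\gamma\in\mathcal K$ admits a nonconstant $P_0$ with $\|P_0\|_\gamma<e^{-L\deg P_0}\M(P_0)$. This condition is open in $\gamma$, so finitely many polynomials $P_0$ suffice for all of $\mathcal K$. Take $k=b^J$ larger than twice their degrees.

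The number $\Delta(\gamma)$ is the determinant of the map $P\mapsto(\widehat{P\circ\gamma}(\nu))_{\nu\in E_{rJ}}$ on the polynomials with exponents in $E_0$. For the $\ell^2$ norms, this map has norm at most $\sqrt D$. Consider the subspace of the $P_0^\rho Q$, where $Q$ has degree less than $k/2$ in each variable. It has dimension $2^{-m}D$, and on it the norm is at most $C^ke^{-Lk/4}$, by \eqref{eq:ampl}. Multiplying the singular values, we find
\[
\max_{\mathcal K}|\Delta|\le \exp\big((C-2^{-m-2}L)\,kD\big),
\]
with $C$ independent of $L$. For large $L$ this contradicts \eqref{eq:lower}.
\end{proof}

We shall use the dual form of this result. For a linear functional $\ell$ on the polynomials of degree at most $k$, put $\|\ell\|=\max_{|\alpha|\le k}|\ell(y^\alpha)|$.

\begin{lemma}\label{lem:dual}
Let $m\geq2$ and $s>m$. Let $U\subset\R^m$ be a nonempty open set and $Z\subset\T$ an open arc. There are $\gamma\in G^s(\T,U)$ and $c,C>0$ with the following property. For $k\geq1$, every real linear functional $\ell$ on the polynomials of degree at most $k$ can be written as
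\[
\ell(P)=\langle w\cdot P\circ\gamma\rangle,\qquad \operatorname{supp}w\subset Z,\qquad \|w\|_{s,c}\le C^k\|\ell\|,
\]
with $w$ real. The translates of $\gamma$ have the same property.
\end{lemma}

\begin{proof}
The validity of \eqref{eq:remez} is preserved by invertible affine maps of $\R^m$ and by the substitution $\theta\mapsto N\theta$. We may thus assume that $\gamma$ lies in $U$, and that it runs through its whole image on a closed arc $Z_0\subset Z$. Take $\chi\in G^s$ with $\chi\geq0$, supported in $Z$ and equal to $1$ on $Z_0$.

For a real $P$ of degree at most $k$, we have $\max_{Z_0}|P\circ\gamma|\geq C^{-k}\|P\|_1$ and $|(P\circ\gamma)'|\le C^k\|P\|_1$. Therefore $\langle\chi\,(P\circ\gamma)^2\rangle\geq C^{-k}\|P\|_1^2$. Let $P_\ell$ represent $\ell$ with respect to this scalar product. Then
\[
C^{-k}\|P_\ell\|_1^2\le\ell(P_\ell)\le\|\ell\|\,\|P_\ell\|_1 .
\]
The function $w=\chi\cdot P_\ell\circ\gamma$ has the required bound, provided that $c$ is so small that $\chi$ and the components of $\gamma$ have finite norm. The same argument applies to any translate of $\gamma$.
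\end{proof}

\subsection{The borderline case}
The next proof uses the directional Chebyshev constants of Zaharjuta \cite{Za}.

\begin{lemma}\label{lem:B}
Let $d\geq3$ and $\gamma\in G^{d-1}(\T,\R^d)$. For every $L>0$ there is a nonconstant real homogeneous polynomial $P_0$ with $\|P_0\|_\gamma<e^{-L\deg P_0}\M(P_0)$.
\end{lemma}

\begin{proof}
Put $m=d-1$, and choose $c$ such that all $\|\gamma_l\|_{m,c}$ are finite. For $\alpha\in\N^d$, let $\mathcal M_\alpha$ be the set of real homogeneous polynomials whose lexicographically leading term is exactly $x^\alpha$. Define
\[
\tau(\alpha)=\log\inf_{P\in\mathcal M_\alpha}\|P\|_\gamma,\qquad \sigma_k=k^{-d-1}\sum_{\alpha\in[0,k)^d}\tau(\alpha).
\]
Suppose that the statement fails for some $L$. By \eqref{eq:mahler}, $\tau(\alpha)\ge-C|\alpha|$, so the sequence $\sigma_k$ is bounded below.

Fix $k$. For $\beta\in[0,k)^d$, choose $P_\beta\in\mathcal M_\beta$ with $\log\|P_\beta\|_\gamma\le\tau(\beta)+1$. Let $K=\rho k$. Write each $\alpha\in[0,K)^d$ as $\rho\beta+\alpha'$ with $\alpha'\in[0,\rho)^d$, and put $Q_\alpha=P_\beta^\rho x^{\alpha'}\in\mathcal M_\alpha$. By \eqref{eq:spec}, for large $\rho$,
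\begin{equation}\label{eq:Qa}
\log\|Q_\alpha\circ\gamma\|_{m,c}\le\rho\,(\tau(\beta)+C_2),
\end{equation}
where $C_2$ is independent of $k$.

Let $D_j$ be the number of $\alpha\in[0,K)^d$ with $|\alpha|=j$. Let $V_j$ be the maximum of $|\det[Q_\alpha(\gamma(\theta_u))]|$ over $\theta_1,\dots,\theta_{D_j}\in\T$, where $\alpha$ runs over these indices. Order the indices increasingly, and choose the points one at a time. As a function of the last point, each leading minor is the preceding minor times $P\circ\gamma$, for some $P\in\mathcal M_\alpha$. Hence
\[
\log V_j\geq\sum_{|\alpha|=j}\tau(\alpha).
\]
On the other hand, expand each row of the determinant in a Fourier series. Only the terms with pairwise distinct frequencies survive, and for these $\sum_u|\nu_u|^{1/m}\geq\sum_{u=1}^{D_j}((u-1)/2)^{1/m}$. Hence
\[
\log V_j\le\sum_{|\alpha|=j}\log\|Q_\alpha\circ\gamma\|_{m,c}-c_1D_j^{1+1/m}+CD_j\log K ,
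\]
with $c_1>0$ depending only on $c$ and $m$.

There are at most $dK$ values of $j$, and $\sum_j D_j=K^d$. By convexity, and because $m=d-1$, we have $\sum_jD_j^{1+1/m}\geq d^{-1/m}K^{d+1}$. Summing over $j$ and using \eqref{eq:Qa}, we get
\[
\limsup_{\rho\to\infty}\sigma_{\rho k}\le\sigma_k+\frac{C_2}{k}-c_1d^{-1/m}.
\]
Iterating this inequality from a large $k$ shows that $\sigma_k$ is unbounded below, a contradiction.
\end{proof}

\section{Integrable systems as AKN systems}\label{sec:4}

\subsection{From the actions to the separation variables}

\begin{proposition}\label{prop:real}
Consider an analytic integrable system with a Liouville torus at the level $h^0=0$, and let $I_i=\sum_{k\geq1}I_{i,k}$ be the Taylor expansions of its actions. Let $\tilde S_i\in G^s(\T,\R^n)$ be such that the matrix $\tilde S(q)$ with rows $\tilde S_i(q^i)$ is invertible on $\T^n$. Suppose that
\begin{equation}\label{eq:ridge}
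I_{i,k}(h)=\big\langle w_{i,k}\,(\tilde S_i\cdot h)^k\big\rangle,\qquad w_{i,1}=1,\qquad\|w_{i,k}\|_{s,c}\le C^k ,
\end{equation}
for real functions $w_{i,k}$ and some $c>0$. Then the system is $G^s$-equivalent to an AKN system of class $G^s$ on a neighbourhood of the zero section of $T^*\T^n$, with matrix $\tilde S$.
\end{proposition}

\begin{proof}
The functions $\pi_i(\theta,\sigma)=\sum_{k\geq1}w_{i,k}(\theta)\sigma^k=\sigma+O(\sigma^2)$ are of class $G^s$ for small $\sigma$. Let $f_i(\theta,\cdot)$ be the inverse of $\pi_i(\theta,\cdot)$, and consider the AKN system $\tilde H=\tilde S^{-1}f$. Near the zero section, its level set $\tilde H=h$ is the graph $p=\partial W/\partial q$, where
\[
W(q,h)=\sum_{i=1}^n\int_0^{q^i}\pi_i\big(\theta,\tilde S_i(\theta)\cdot h\big)\,d\theta .
\]
By \eqref{eq:ridge}, $W-q\cdot I(h)$ is periodic in $q$. Let $h(I)$ be the inverse of $I(h)$, and set
\[
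I=I(\tilde H),\qquad \varphi=\frac{\partial}{\partial I}W(q,h(I)).
\]
Then $\varphi-q$ is periodic, and $p\,dq+\varphi\,dI=dW$. At $I=0$, the matrix $[\partial\varphi^j/\partial q^i]$ equals $\tilde S(q)\,DI(0)^{-1}$, which is invertible. For small $I$, the map $q\mapsto\varphi$ is therefore a covering of $\T^n$ of degree one, hence a diffeomorphism. Thus $(q,p)\mapsto(\varphi,I)$ is a symplectomorphism of class $G^s$. It carries $\tilde H$ to $h(I)$, which is the given system in its action-angle coordinates.
\end{proof}

\subsection{A universal St\"ackel matrix}

\begin{theorem}[Universality of the AKN systems]\label{th:univ}
Let $n\geq3$ and $s>n-1$. There is a momentum-independent St\"ackel matrix $S^\circ(q)$ of class $G^s$ on $\T^n$ with the following property. Near any Liouville torus, every analytic integrable system with $n$ degrees of freedom is $G^s$-equivalent to an AKN system of class $G^s$ with matrix $S^\circ(q)A$, where $A=DI(h^0)$ is constant.
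\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:dual} with $m=n-1$. Choosing $U$ small and translating, we may assume that $\langle\gamma\rangle=0$ and $|\gamma_l|<1/(4n)$. Let $S_i^\circ(\theta)$ have $1$ in the $i$-th place and the components of $\gamma(\theta)$ in the other places. The matrix $S^\circ(q)$ is diagonally dominant, hence invertible.

Replace $H$ by $A(H-h^0)$, so that $I_{i,1}=h_i$. Then \eqref{eq:ridge} holds for $k=1$, because $\langle\gamma\rangle=0$. For $k\geq2$, let $h'$ denote $h$ with $h_i$ omitted, and write
\[
I_{i,k}=\sum_{|\alpha|\le k}a_\alpha\,h_i^{k-|\alpha|}h'^{\alpha},\qquad (S_i^\circ\cdot h)^k=\sum_{|\alpha|\le k}\binom{k}{\alpha}\gamma^\alpha\,h_i^{k-|\alpha|}h'^{\alpha},
\]
where $\binom k\alpha=k!/(\alpha!\,(k-|\alpha|)!)$. By analyticity, $|a_\alpha|\le C^k$. The functional defined by $\ell(y^\alpha)=a_\alpha/\binom k\alpha$ thus has norm at most $C^k$, and Lemma \ref{lem:dual} provides $w_{i,k}$ as in \eqref{eq:ridge}. Proposition \ref{prop:real} gives the equations $S^\circ A(H-h^0)=f$. These are of AKN form, with matrix $S^\circ A$ and vector $f+S^\circ Ah^0$.
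\end{proof}

\begin{remark}
For $n=2$ the same proof works with $s=1$, taking $\gamma=\frac1{10}\cos\theta$ and $\chi=1$ in Lemma \ref{lem:dual}. This is why the thresholds appear only for $n\geq3$.
\end{remark}

\begin{remark}
For $S=S^\circ A$ one has $dH_j=\sum_i(S^{-1})_{ji}\,\zeta_i$, where $\zeta_i$ is a combination of $dq^i$ and $dp_i$. As in \cite{TT,TT16}, the diagonal operators
\[
K_j=\sum_{i}\frac{(S^{-1})_{ji}}{\sum_l((S^\circ)^{-1})_{li}}\Big(\frac{\partial}{\partial q^i}\otimes dq^i+\frac{\partial}{\partial p_i}\otimes dp_i\Big)
\]
then give the Haantjes chain $dH_j=K_j^TdH_*$, with $H_*=\sum_l(AH)_l$. The denominators do not vanish, since $S^\circ$ is close to the identity. These operators project onto $\T^n$. In particular, near a torus, the Hamiltonians of every analytic St\"ackel lift also form the chain of a smooth Haantjes algebra of AKN type.
\end{remark}

\subsection{Systems with rational rows}
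We say that a generalized St\"ackel system has \emph{rational rows} if, near each circle $\Gamma_i$,
\[
S_i=\mu_i\,R_i(X_i),
\]
where $R_i:\R^2\to\R^n$ is a polynomial map, and $\mu_i:\Sigma_i\to\R$ and $X_i:\Sigma_i\to\R^2$ are analytic. This includes all matrices which are rational in $(q^i,p_i)$. It also includes every analytic St\"ackel lift of a matrix which is rational in the $q^i$: one takes as $X_i$ the pair formed by $q^i$ and the $i$-th entry of the new column.

\begin{theorem}[Removal of the momentum dependence]\label{th:rat}
Let $s>2$. Near any Liouville torus, an analytic generalized St\"ackel system with rational rows is $G^s$-equivalent to an AKN system of class $G^s$.
\end{theorem}

\begin{proof}
Pass to the normal form of Section \ref{sec:2}; this changes only the factors $\mu_i$. The function $\det S$ has constant sign on $\prod_i\Gamma_i$, and it is multilinear in the rows. Hence there are bounded open convex sets $O_i\supset S_i(\Gamma_i)$ such that the determinant does not vanish on $\prod_iO_i$.

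Fix $i$, and drop it from $\mu_i,R_i,X_i$. By \eqref{eq:lagr}, $I_{i,1}(h)=v\cdot h$, where $v=\langle S_i(\cdot,0)\rangle\in O_i$. Moreover,
\[
I_{i,k}(h)=\ell_k\big((R\cdot h)^k\big),\qquad \ell_k(P):=\frac1k\big\langle[t^{k-1}]\,\mu^kP(X)\big\rangle .
\]
We regard $\ell_k$ as a functional on the polynomials in two variables of degree at most $k\max(1,\deg R)$. Cauchy's inequality gives $\|\ell_k\|\le C^k$.

Choose $x_0\in\Gamma_i$, put $\mu_0=\mu(x_0)\neq0$, and take a neighbourhood $U$ of $X(x_0)$ with $\mu_0R(U)\subset O_i$. Let $\chi\in G^s(\T,[0,1])$ have small support and be equal to $1$ on an open arc $Z$. Let $\gamma$ be given by Lemma \ref{lem:dual} for $m=2$, $U$ and $Z$. Define
\[
\tilde S_i=\chi\,\mu_0R(\gamma)+(1-\chi)\,v',\qquad v'=\frac{v-\langle\chi\,\mu_0R(\gamma)\rangle}{1-\langle\chi\rangle}.
\]
Since $O_i$ is bounded, $v'$ lies in $O_i$ if the support of $\chi$ is small enough, whatever $\gamma$ is. Then $\tilde S_i$ takes values in $O_i$, so that $\tilde S$ is invertible. Also $\langle\tilde S_i\rangle=v$, which is \eqref{eq:ridge} for $k=1$.

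For $k\geq2$, let $w$ represent $\ell_k$ as in Lemma \ref{lem:dual}. On the support of $w$ we have $\tilde S_i=\mu_0R(\gamma)$, so $w_{i,k}=\mu_0^{-k}w$ satisfies \eqref{eq:ridge}. Proposition \ref{prop:real} completes the proof.
\end{proof}

For $n=3$ the rationality assumption is superfluous, by Theorem \ref{th:univ}.

\section{St\"ackel lifts with an essential momentum dependence}\label{sec:5}

\subsection{An obstruction from Hankel determinants}
The following criterion is modelled on P\'olya's inequality for Hankel determinants, extended to several variables in \cite{Za}.

Let $3\le d\le n$, and let $I(h)$ be one of the actions of an analytic system. For small $r>0$, put
\[
\phi_k(h)=\prod_{j=1}^n\big(1-r^{-2}(h_j-h_j^0)^2\big)_+^{2k+2}.
\]
Let $\mathcal P_k$ be the space of real homogeneous polynomials of degree $k$ in the first $d$ variables, and let $D_k$ be its dimension. Define a bilinear form on $\mathcal P_k$ and a sequence of numbers by
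\[
B_k(P,Q)=\frac1{(2k+1)!}\int\phi_k\;\partial_1P(\partial)Q(\partial)I\;dh,\qquad u_k(r)=\frac{\log|\det B_k|}{kD_k},
\]
where the determinant is taken in the monomial basis.

\begin{proposition}\label{prop:obs}
Suppose that the system is equivalent to an AKN system whose matrix is of class $G^{d-1}$. Then $u_k(r)\to-\infty$ as $k\to\infty$, for every sufficiently small $r$.
\end{proposition}

\begin{proof}
Up to a constant, $I$ is a linear combination of the integrals \eqref{eq:area}. On the collars $A_i$, the rows $S_i$ are bounded away from zero, and their values fill finitely many compact arcs of class $G^{d-1}$. Using cut-off functions, we can include the projections of these arcs to $\R^d$ in a single closed curve $\gamma\in G^{d-1}(\T,\R^d)$.

Let $F$ be a homogeneous polynomial of degree $K=2k+1$, and let $a\in\R^n\setminus\{0\}$. In the sense of distributions in $h$,
\[
F(\partial)\,\Theta(a\cdot h-f)=F(a)\,|a|^{-2K}(a\cdot\partial)^K\,\Theta(a\cdot h-f).
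\]
The function $\phi_k$ is of class $C^K$. By Cauchy's inequality, its derivatives of order $K$ in any unit direction are bounded by $C^kK!$. Take $F=x_1PQ$ and $a=S_i$, integrate by parts $K$ times, and then integrate over the collars. This gives
\[
|B_k(P,Q)|\le C^k\|P\|_\gamma\|Q\|_\gamma .
\]
In particular, $B_k$ has norm at most $C^k$ with respect to $\|\cdot\|_2$.

Given $L$, take $P_0$ from Lemma \ref{lem:B}. For large $k$, the multiples of $P_0^\rho$ in $\mathcal P_k$, with $\rho$ as in \eqref{eq:ampl}, form a subspace of dimension at least $2^{-d}D_k$. By \eqref{eq:ampl}, at least $2^{-d}D_k$ singular values of $B_k$ are at most $C^ke^{-Lk/4}$. Hence $\limsup_k u_k(r)\le C-2^{-d-2}L$, where $C$ is independent of $L$.
\end{proof}

\subsection{Two explicit systems}
Consider the geodesic system $\big(p_1^2+(q^1)^4p_2^2,\ p_2^2\big)$, which is the Eisenhart lift of the quartic oscillator. We lift it by means of
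\[
\mathcal L=\begin{bmatrix}1&-(q^1)^4&-p_1^2\\0&1&0\\0&0&1\end{bmatrix},\qquad f=\begin{bmatrix}p_1^2\\p_2^2\\p_3^2\end{bmatrix},
\]
and for $n>3$ we add free rotors. On $T^*(\R\times\T^{n-1})$ this gives
\begin{equation}\label{eq:ex1}
H_1=(1+p_3^2)\,p_1^2+(q^1)^4p_2^2,\qquad H_j=p_j^2\quad(2\le j\le n).
\end{equation}
After reordering the variables, this is a St\"ackel lift with polynomial rows for every $n\geq3$. Our second system is defined on $T^*\T^n$ by
\begin{equation}\label{eq:ex2}
H_1=(p_1p_2\cdots p_n)^2,\qquad H_j=p_j\quad(2\le j\le n).
\end{equation}
In both cases we consider any Liouville torus on which all the $H_j$ are positive.

\begin{theorem}[Sharpness of the thresholds]\label{th:neg}
Let $n\geq3$.
\begin{enumerate}
\item[(i)] The St\"ackel lift \eqref{eq:ex1} is not equivalent to any AKN system with a matrix of class $G^2$. In particular, it is not equivalent to an analytic AKN system.
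\item[(ii)] The system \eqref{eq:ex2} is not equivalent to any AKN system with a matrix of class $G^{n-1}$.
\item[(iii)] Let $(H^\lambda,\Lambda^\lambda)$ be a family of analytic integrable systems and Liouville tori, depending analytically on $\lambda$ in an open interval containing $0$. If $H^0$ is \eqref{eq:ex1} or \eqref{eq:ex2}, then the conclusion of \textup{(i)} or \textup{(ii)}, respectively, holds for almost every $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
For \eqref{eq:ex1}, the first action is proportional to the area of the region $(1+h_3)p^2+h_2q^4\le h_1$. By scaling, this area is a positive multiple of $h_1^{3/4}h_2^{-1/4}(1+h_3)^{-1/2}$. For \eqref{eq:ex2}, the first action is $h_1^{1/2}(h_2\cdots h_n)^{-1}$, up to sign and an additive constant. Take $d=3$ in the first case and $d=n$ in the second. In both cases,
\[
\partial_1I=c\prod_{j=1}^d(h_j+b_j)^{-a_j}=c'\int_{\R_+^d}e^{-\xi\cdot h}\prod_{j=1}^d\xi_j^{a_j-1}e^{-b_j\xi_j}\,d\xi ,
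\]
with $c,c',a_j>0$ and $b_j\geq0$.

Applying $P(\partial)^2$, with $P\in\mathcal P_k$, inserts the nonnegative factor $P(\xi)^2$ in the integral. We restrict the integral to $[k,2k]^d$ and rescale. For $h$ near $h^0$ we obtain
\[
\partial_1P(\partial)^2I\ \geq\ C^{-k}k^{2k}\int_{[1,2]^d}P^2\,d\xi\ \geq\ C^{-k}k^{2k}\|P\|_2^2 .
\]
The last step follows by expanding $P$ in products of Legendre polynomials. Since $\int\phi_k\geq C^{-k}$ and $(2k+1)!\le C^kk^{2k}$, we get $B_k(P,P)\geq C^{-k}\|P\|_2^2$. Thus $u_k(r)$ is bounded below for every small $r$, and Proposition \ref{prop:obs} proves (i) and (ii).

For (iii), subtract constants from $H^\lambda$ so that the level $h^0$ does not depend on $\lambda$. Restrict $\lambda$ to a compact interval containing $0$. The action $I(h,\lambda)$ is holomorphic and bounded for $h$ near $h^0$ and $\lambda$ in a connected complex neighbourhood of this interval. For small $r$, the functions $u_k(r,\lambda)$ are then subharmonic in $\lambda$, and they are uniformly bounded above by Cauchy's inequality.

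Suppose that they tend to $-\infty$ on a set of real $\lambda$ of positive measure. By Egorov's theorem, they do so uniformly on a compact set of positive measure, which is not polar. The two-constants theorem \cite{Ra} gives $u_k(r,0)\to-\infty$, contrary to what we have just proved. So the set where $u_k(r,\lambda)\to-\infty$ is null. By Proposition \ref{prop:obs}, the exceptional parameters lie in the union of these null sets over small rational $r$.
\end{proof}

For instance, take arbitrary analytic functions $V(q^1)$ and $g(q^1,p_1)$, and replace the first row of $\mathcal L$ by $(1,\,-(q^1)^4-\lambda V,\,-p_1^2-\lambda g)$. For almost every small $\lambda$, the resulting lift is not equivalent to an analytic AKN system. Statements (A) and (B) of the Introduction follow from Theorems \ref{th:univ}--\ref{th:neg}, since the classes $G^s$ increase with $s$.

\section{Generic Hamiltonians below the threshold}\label{sec:6}

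We now prescribe a single Hamiltonian, and we allow any choice of the other integrals and any momentum dependence of the matrix. The proof is an entropy count in the manner of Kolmogorov and Tikhomirov \cite{KTi}.

\begin{theorem}[Generic non-St\"ackel Hamiltonians]\label{th:gen}
Let $n\geq3$ and $1\le s<n-1$. Let the $\xi_\alpha$ be independent and uniformly distributed in $[-1,1]$, and consider on $T^*\T^n$, near $I=0$, the analytic Hamiltonian
\[
E(I)=I_1+\sum_{|\alpha|\geq2}\xi_\alpha I^\alpha .
\]
Almost surely, no $C^1$ symplectomorphism defined near $I=0$ carries this torus to a Liouville torus of a generalized St\"ackel system of class $G^s$, and $E$ to its Hamiltonian $H_1$.
\end{theorem}

\begin{proof}
Almost surely, the Hessian of $E$ at $0$ is nondegenerate. Then every continuous first integral near $I=0$ is a function of $I$. A symplectomorphism as in the statement must therefore carry the tori $I=\text{const}$ to Liouville tori. Put the St\"ackel system in the normal form of Section \ref{sec:2}, and let $\tilde I(h)$ be its action map. For some $B\in GL(n,\Z)$, the function $E$ is the first component of $(B\tilde I)^{-1}$.

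Let $S_{(b)}(\theta)$ be the coefficient of $t^b$ in the matrix with rows $S_i(\theta,t)$. The Gevrey estimates give an integer $N$ such that
\begin{equation}\label{eq:class}
|\widehat{S_{(b)}}(\nu)|\le N^{b+1}\,b!^{s-1}e^{-|\nu|^{1/s}/N},\qquad\|D\tilde I(0)^{-1}\|\le N .
\end{equation}
There are countably many pairs $(B,N)$. We may therefore fix one of them, and let the constants depend on it.

Let $k$ be large. For $b<k$ we have $\max|S_{(b)}|\le k^{C(b+1)}$. Consider two systems satisfying \eqref{eq:class} whose functions $S_{(b)}$, $b<k$, differ uniformly by at most $\delta$. By \eqref{eq:lagr}, each component of the Taylor part of degree $j\le k$ of $\tilde I$ is a combination of at most $4^j$ means of products of $j$ factors $(S_{(b)}h)_i$, whose indices $b$ add up to $j-1$. As a symmetric $j$-linear map, this Taylor part has norm at most $k^{Cj}$. It differs between the two systems by at most $k^{Cj}\delta$.

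Each Taylor part of degree at most $k$ of $\tilde I^{-1}$ is a sum over at most $C^k$ planar rooted trees. Each tree contributes a composition of at most $2k$ copies of $D\tilde I(0)^{-1}$ and of the above multilinear maps, whose degrees add up to at most $2k$. Consequently, the Taylor coefficients of order at most $k$ of the two functions $E$ differ by at most $k^{C_0k}\delta$, for some constant $C_0$. We take $\delta=k^{-(C_0+1)k}$.

By \eqref{eq:class}, the Fourier modes with $|\nu|>C(k\log k)^s$ contribute less than $\delta/4$ to each $S_{(b)}$, $b<k$. There remain at most $Ck(k\log k)^s$ Fourier coefficients. They are bounded by $k^{Ck}$, and it suffices to fix each of them to within $k^{-Ck}$. The systems satisfying \eqref{eq:class} thus fall into at most $\exp\big(C(k\log k)^{s+2}\big)$ groups, within each of which the $S_{(b)}$, $b<k$, differ by at most $\delta$.

Each group confines every $\xi_\alpha$ with $2\le|\alpha|\le k$ to an interval of length $k^{-k}$. There are at least $ck^n$ such coefficients, with $c>0$. The outer probability that $E$ arises from one of these systems is therefore at most
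\[
\exp\big(C(k\log k)^{s+2}-c\,k^{n+1}\big).
\]
Since $s+2<n+1$, this tends to $0$ as $k\to\infty$.
\end{proof}

\section{Future perspectives}\label{sec:7}

All our results concern real separation variables defined on a full neighbourhood of a regular torus. The transformations of Section \ref{sec:4} are in general not point transformations, and the resulting functions $f_i$ are in general not quadratic in the momenta. It would be natural to study next the neighbourhoods of singular fibres.

Three questions remain open. First, Theorem \ref{th:neg} concerns the whole family $(H_1,\dots,H_n)$. We do not know whether there is an analytic St\"ackel lift whose Hamiltonian $H_1$ belongs to no analytic AKN system, whatever the choice of the other integrals. Second, for $n\geq4$ and arbitrary analytic rows, our theorems only place the threshold for removing the momentum dependence between $2$ and $n-1$. Third, Theorem \ref{th:gen} does not cover the borderline value $s=n-1$, which Theorem \ref{th:neg} settles for AKN systems with prescribed integrals.

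\end{document}
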